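# A short proof of Honda's double solid theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda proved that certain twistor spaces over $n\mathbb{CP}^2$ with a $\mathbb C^*$-action are bimeromorphic to double covers of a scroll of planes, and he found the equation of the branch divisor. We give a short proof. The main difficulty is to extend one pluri-anticanonical section from a surface to the twistor space. We show that the obstruction has weight $+1$ and lies in a cohomology group with no positive weights. We also determine a sign in the real form of the equation.

## 1. Introduction

### The setting

Let $Z$ be a twistor space over $M=n\mathbb{CP}^2$, $n\ge3$, with real structure $\sigma$ and fundamental line bundle $F=K_Z^{-1/2}$. A bar denotes conjugation by $\sigma$. For a meromorphic function this means $\bar f(z)=\overline{f(\sigma z)}$. The *degree* of a divisor is its intersection number with a twistor line, so $F$ has degree 2. Throughout,
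$$m=n-2 .$$

We recall the surface $S$ of [H1, §2.1]. Give $\mathbb P^1\times\mathbb P^1$ the real structure (conjugation)$\times$(antipodal map). Choose coordinates $(w,x)$ in which $(0,0)$ and $(\infty,\infty)$ are conjugate, and put $C_1=\{w=0\}$ and $C_{n+1}=\{x=0\}$. Blow up $n-1$ times over $(0,0)$, always on the strict transform of $C_1$, and call the exceptional curves $C_n,\dots,C_2$ in order of appearance. Do the same at the conjugate point. The result is a toric surface. Finally, blow up a point of $C_2$ that is not fixed by the torus, and its conjugate on $\bar C_2$. This gives $S$.

The strict transform of the toric boundary is an anticanonical cycle
$$C=\Gamma+\bar\Gamma,\qquad \Gamma=C_1+\dots+C_{n+1}.$$
Put $t=x^{n-1}/w$. The group $G=\mathbb C^*$ acts on $S$ by $s\cdot(t,x)=(t,sx)$.

As in [H1], we assume that $G$ acts holomorphically on $Z$, that $U(1)\subset G$ commutes with $\sigma$, and that $Z$ contains $S$ equivariantly as a real member of $|F|$. Let $\Phi_j$ be the meromorphic map given by $|jF|$.

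**Theorem** (Honda [H1, Theorem 5.1]). *There are meromorphic functions $\lambda=\bar\lambda$, $\eta_1$ and $\eta_2=\bar\eta_1$ on $Z$ with the following properties.*

1. *We have $\dim|mF|=n$ and $\Phi_m=(1:\lambda:\dots:\lambda^m:\eta_1:\eta_2)$. The image is the whole scroll of planes in $\mathbb P^n$ over the rational normal curve of degree $m$.*

2. *Let $W=\mathbb P(\mathcal O(m)^{\oplus2}\oplus\mathcal O)\to\mathbb P^1$ be the blow-up of the scroll along its vertex line. The induced map $Z\dashrightarrow W$ has degree two. The map $\Phi_{m+1}$ is bimeromorphic onto its image $X$, and $\Phi_m$ factors through a linear projection of $X$. So the resulting map $X\dashrightarrow W$ also has degree two.*

3. *In the affine coordinates $(\lambda,\eta_1,\eta_2)$ on $W$, the branch divisor is the closure of the irreducible surface*
$$\big(\eta_1\eta_2-g(\lambda)\big)^2=(-1)^{n-1}\,\lambda(\lambda-\lambda_3)\cdots(\lambda-\lambda_{n+1}).\tag{1}$$
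*Here $g$ is a real polynomial of degree at most $n-1$, and the $\lambda_i$ are distinct nonzero real numbers.*

The branch divisor is that of the finite double cover in the Stein factorization, so it does not depend on the bimeromorphic model.

**The sign.** In [H1], equation (1) is printed without the factor $(-1)^{n-1}$. For even $n$, the factor disappears if $\eta_2$ and $g$ are multiplied by $\sqrt{-1}$, so it does not affect the complex normal form. It is needed if $g$ is to be real and $\eta_2=\bar\eta_1$, as we show in §7. An undetermined sign appears in the corresponding relation in [H2, §2].

### Previous proofs

For $n=3$ the double cover structure goes back to Poon [Po] and Kreußler–Kurke [KK]. For general $n$ the main point is the surjectivity of $H^0(Z,mF)\to H^0(S,-mK_S)$. The obstructions lie in $H^1(Z,(m-1)F)$, which is nonzero for $n\ge5$ [H1, §2.3].

Honda's proof goes around this group. He constructs a singular quotient surface of $Z$ and resolves it. He partially resolves the quotient map by $n$ rounds of blow-ups, builds a conic bundle model of $Z$, and determines its discriminant. He finds the required divisors over one component of the discriminant, and then computes their classes.

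Honda later gave different proofs for larger classes of twistor spaces. The paper [H3] treats a related family without $\mathbb C^*$-action. The memoir [H4] classifies the Moishezon twistor spaces with $\dim|F|=1$, and for those of double solid type it obtains a branch equation $h_1h_2h_3h_4=Q^2$. Both works blow up the cycle $C$, take small resolutions, and carry out long computations on the new threefold. I know of no shorter proof of the theorem above.

### What is new

The new ingredient is Proposition 3:

> If $D\subset Z$ is the degree-one divisor that cuts out $\Gamma$ on $S$, then $H^1(Z,\mathcal O(kD))$ has no positive weights for any $k\ge0$.

Its proof uses only restriction sequences and the cohomology of line bundles on $\mathbb P^1$. It gives the required extension at once, together with a sharp bound on its poles. That bound forces equation (1). No quotient surface, conic bundle, discriminant curve or elimination of base points is needed.

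No result of [H1]–[H4] is used, but several ideas are borrowed. The divisor of the function $\xi$ in §6 is Honda's [H1, Lemma 2.8], and so is the final elimination of $\xi$. Lemma 2 is essentially due to Kreußler [K]. Bounding weights on cohomology by weights at fixed points is the idea behind Witten's holomorphic Morse inequalities [W, MW], of which we need only the elementary case of $\mathbb P^1$.

## 2. Conventions and standard facts

We regard $\mathcal O(E)$ as the sheaf of meromorphic functions $f$ with $\operatorname{div}f+E\ge0$. A function has *weight* $b$ if $f(s\cdot z)=s^bf(z)$. Thus $t$ has weight 0 and $x$ has weight 1, and conjugation changes the sign of weights.

If $E$ is invariant, $G$ acts on $\mathcal O(E)$ by pull-back. All cohomology groups below are finite-dimensional representations of $G$. They split into weight spaces, and taking a weight space is exact.

We use three standard facts about twistor spaces.

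**(T1)** *We have $H^1(Z,\mathcal O)=0$. A divisor of degree zero is principal if it is real, or if its restriction to $S$ is principal.*

The vanishing holds because $M$ is simply connected ([Hi]; see also [LP]). Hence line bundles are determined by their Chern classes. By the Gysin sequence, the classes of degree zero form the torsion-free group $H^2(M,\mathbb Z)$. Conjugation of divisors acts on this group by $-1$. Restriction to $S$ is injective on it, because $S\to M$ has degree $\pm2$.

**(T2)** *A twistor line $L$ has normal bundle $N_L\cong\mathcal O(1)^{\oplus2}$, and $\sigma$ acts without fixed points on each factor of $\mathbb P(N_L)=L\times\mathbb P^1$.*

See [AHS]. A fixed point on the second factor would give a real subbundle $\mathcal O(1)$, and the single zero of a real section of it would be a fixed point on $L$.

**(T3)** ([PP, Lemma 2.1], [Po]) *A singular real member of $|F|$ has the form $D+\bar D$. Here $D$ and $\bar D$ are smooth rational surfaces of degree one, which meet transversally in a single twistor line.*

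The short proof of (T3) is recalled in the Appendix.

## 3. Functions on $S$

By construction, the orders $(\operatorname{ord}t,\operatorname{ord}x)$ along the components of $\Gamma$ are
$$C_1:\ (-1,0),\qquad C_i:\ (i-2,1)\quad(2\le i\le n+1).\tag{2}$$
Along $\bar C_i$ they are the negatives of those along $C_i$.

Let the last two blown-up points be $t=\alpha$ on $C_2$ and $t=\beta$ on $\bar C_2$, where $\alpha,\beta\in\mathbb C^*$. Put
$$A_j=H^0(S,\mathcal O(jC)),\qquad u=x\,(1-\beta/t).$$

**Lemma 1.**

* (a) *$u\in H^0(S,\mathcal O(m\Gamma+\bar\Gamma))$.*
* (b) *Every element of $A_j^G$ is a linear combination of the $t^a$ with $(m+1)|a|\le j$.*
* (c) *$A_j=\mathbb C$ for $0\le j<m$, and $A_m=\langle1,u,\bar u\rangle$. Moreover, $u\bar u$ is a nonconstant function of $t$.*

*Proof.* Consider a function $x^bf(t)$, where $f\neq0$ is a Laurent polynomial. Its orders along the last two exceptional curves are
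$$\operatorname{ord}_\alpha f+b\qquad\text{and}\qquad\operatorname{ord}_\beta f-b.\tag{3}$$
For $u$ these are nonnegative. By (2), both $x$ and $x/t$ have poles bounded by $m\Gamma+\bar\Gamma$. This proves (a).

An element of $A_j$ is regular on the torus. If it has weight $b$, it therefore has the form $x^bf(t)$. The bounds along $C_{n+1}$ and $\bar C_{n+1}$ show that each exponent $a$ occurring in $f$ satisfies
$$|(m+1)a+b|\le j.\tag{4}$$
Taking $b=0$ gives (b).

Now let $j\le m$ and $b\ne0$. By (3), $f$ vanishes to order at least $|b|$ at $\alpha$ or $\beta$. Its highest and lowest exponents therefore differ by at least $|b|$. Then (4) gives $(m+1)|b|\le2m$, so $b=\pm1$.

In this case (4) allows only $a=0$ and $a=-b$. Both must occur, which forces $j=m$. The required root then shows that $x^bf$ is a multiple of $u$ if $b=1$, and of $(t-\alpha)/x$ if $b=-1$. By (a), $u$ and $\bar u$ lie in $A_m$. So $\bar u$ is a nonzero multiple of $(t-\alpha)/x$, and (c) follows. ∎

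## 4. The pencil

The nodes of $C$ are $q_1=\bar C_{n+1}\cap C_1$, the points $q_i=C_{i-1}\cap C_i$ for $2\le i\le n+1$, and their conjugates. The pair $q_i,\bar q_i$ cuts $C$ into the arc
$$\Gamma_i=C_i+\dots+C_{n+1}+\bar C_1+\dots+\bar C_{i-1}$$
and its conjugate. Note that $\Gamma_1=\Gamma$.

**Lemma 2.** *The surface $S$ lies in a real pencil in $|F|$ whose base curve is $C$ and whose members are all $G$-invariant. The pencil has $n+1$ distinct members $D_i+\bar D_i$ as in* (T3)*, with $D_i|_S=\Gamma_i$.*

*Proof.* By adjunction, $F|_S=-K_S$. Let $V\subset H^0(Z,\mathcal O(S))$ be the preimage of the line in $H^0(S,F|_S)$ that defines $C$. Since $H^1(Z,\mathcal O)=0$, the space $V$ is two-dimensional. It contains $1$ and is stable under $G$ and under conjugation. Its weights $\{0,b\}$ are therefore symmetric about zero, so $b=0$. This gives the pencil.

The base curve is singular at $q_i$, so some member $T_i$ is singular at $q_i$. Let $L_i$ be the twistor line through $q_i$ and $\bar q_i$. Since $T_i$ has degree two and also passes through $\bar q_i$, it contains $L_i$.

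No component of $C$ is real, so $L_i\not\subset C$. Thus $T_i$ is the only member containing $L_i$. It follows that $T_i$ is real and that $L_i\cap S=\{q_i,\bar q_i\}$. By (T3), $T_i=D_i+\bar D_i$ with $D_i\cap\bar D_i=L_i$. In particular, the $T_i$ are distinct.

The conjugate curves $D_i|_S$ and $\bar D_i|_S$ add up to $C$ and meet exactly in $q_i$ and $\bar q_i$. So, with suitable labelling, they are $\Gamma_i$ and $\bar\Gamma_i$. ∎

Each $D_i$ is invariant because $G$ is connected. Write $D=D_1$ and $L=D\cap\bar D$. A real coordinate on the pencil gives an invariant meromorphic function $\lambda=\bar\lambda$ with
$$\operatorname{div}(\lambda-\lambda_0)=S-D-\bar D,\qquad
\operatorname{div}(\lambda-\lambda_i)=D_i+\bar D_i-D-\bar D\quad(2\le i\le n+1).\tag{5}$$
The numbers $\lambda_0,\lambda_2,\dots,\lambda_{n+1}$ are real and distinct. We normalize $\lambda_2=0$.

## 5. The vanishing theorem

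**Proposition 3.** *For every $k\ge0$, the group $H^1(Z,\mathcal O(kD))$ has no positive weights.*

*Proof.* Put $N=\mathcal O_Z(D)|_D$, and write $H^i_+$ for the part of $H^i$ of positive weight. We go up one dimension at a time.

*Points.* By (2), a local equation of $\Gamma=D|_S$ in $S$ is $x^{n-1}/t$ at $q_1$, is $x/t$ at $q_2$, and is $x$ at $q_3,\dots,q_{n+1},\bar q_1$. All three functions have positive weight. So for $j\ge0$, the fibre of $N^j$ at each of these points has weight $\le0$.

*Curves.* Let $G$ act on $\mathbb P^1$, with a coordinate $\zeta$ of weight $r$, possibly zero. An equivariant line bundle is $\mathcal O(d\cdot\infty)$ twisted by a character, say of weight $e$. Its fibres at $0$ and $\infty$ have weights $e$ and $e+dr$. The group $H^0$ has basis $\zeta^i$ with $0\le i\le d$, and $H^1$ has Čech basis $\zeta^i$ with $d<i<0$. So every weight $e+ir$ of the cohomology lies between the two fibre weights.

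Each of the invariant curves $C_1,\dots,C_{n+1}$ and $L$ contains two of the points listed above. Hence $N^j$ has no cohomology of positive weight on any of them. Using also the sequence
$$0\to N^j|_\Gamma\to\bigoplus_{i=1}^{n+1}N^j|_{C_i}\to\bigoplus_{i=2}^{n+1}N^j|_{q_i}\to0,$$
we obtain
$$H^*_+(L,N^j)=H^*_+(\Gamma,N^j)=0\qquad(j\ge0).\tag{6}$$

*The surface $D$.* We have $S|_D=\Gamma$ and $\bar D|_D=L$. By (5), multiplication by the invariant function $\lambda-\lambda_0$ is an equivariant isomorphism $\mathcal O_Z(S-\bar D)\cong\mathcal O_Z(D)$. Thus $N\cong\mathcal O_D(\Gamma-L)$, and there are equivariant exact sequences
$$0\to N^j(-L)\to N^j\to N^j|_L\to0,$$
$$0\to N^j(-L)\to N^{j+1}\to N^{j+1}|_\Gamma\to0.$$
By (6), they give $H^1_+(D,N^{j+1})\cong H^1_+(D,N^j)$. Since $D$ is rational, $H^1(D,\mathcal O)=0$. Hence $H^1_+(D,N^j)=0$ for all $j\ge0$.

*The threefold $Z$.* The proposition now follows by induction on $k$ from $H^1(Z,\mathcal O)=0$ and the sequence
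$$0\to\mathcal O_Z((k-1)D)\to\mathcal O_Z(kD)\to N^k\to0.\qquad∎$$

## 6. Proof of the theorem

Put $R_j=H^0(Z,\mathcal O(jD+j\bar D))\cong H^0(Z,jF)$. These spaces of meromorphic functions satisfy $R_j\subset R_{j+1}$ and $R_jR_k\subset R_{j+k}$, and $\lambda\in R_1$.

### Step 1. Extending $u$ and $t$

By (5), there is an equivariant exact sequence
$$0\to\mathcal O_Z((m-1)D)\xrightarrow{\ \lambda-\lambda_0\ }\mathcal O_Z(mD+\bar D)\to\mathcal O_S(m\Gamma+\bar\Gamma)\to0.$$
By Lemma 1(a), $u$ is a section of the last sheaf, and it has weight 1. By Proposition 3, it extends to a function
$$\eta\in H^0(Z,\mathcal O(mD+\bar D))$$
of weight 1. The poles of $\bar\eta$ are then bounded by $D+m\bar D$. Therefore
$$\eta,\bar\eta\in R_m,\qquad \eta\bar\eta\in R_{m+1}^G.\tag{7}$$

Next consider the divisor
$$\Delta=D_2+\dots+D_{n+1}-D-(n-1)\bar D.$$
It has degree zero. By Lemma 2 and (2),
$$\Delta|_S=\bar C_1-C_1+\sum_{i=2}^{n+1}(i-2)(C_i-\bar C_i)=\operatorname{div}t.$$
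By (T1), $\Delta=\operatorname{div}\xi$ for a meromorphic function $\xi$, which we scale so that $\xi|_S=t$. Since $\Delta$ is invariant, $\xi$ is a weight vector, and restriction to $S$ shows that its weight is zero. So $\xi,\bar\xi\in R_{m+1}^G$, and $\bar\xi|_S$ is a nonzero multiple of $1/t$.

Comparing $\Delta+\bar\Delta$ with (5) gives
$$\xi\bar\xi=\varepsilon\,p(\lambda),\qquad p(\lambda)=\prod_{i=2}^{n+1}(\lambda-\lambda_i),\tag{8}$$
for a nonzero real constant $\varepsilon$.

### Step 2. Generators

By (5), the sequences
$$0\to R_{j-1}\xrightarrow{\ \lambda-\lambda_0\ }R_j\to A_j$$
are exact and equivariant. The functions $u$, $\bar u$, $t^{\pm a}$ in Lemma 1 are, up to constants, the restrictions of $\eta,\bar\eta\in R_m$ and $\xi^a,\bar\xi^a\in R_{(m+1)a}$. Induction on $j$, starting from $R_0=\mathbb C$, therefore gives
$$R_m=\langle1,\lambda,\dots,\lambda^m,\eta,\bar\eta\rangle,\tag{9}$$
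$$R_{m+1}^G=\langle1,\lambda,\dots,\lambda^{m+1},\xi,\bar\xi\rangle,\tag{10}$$
$$R_j^G\subset\mathbb C[\lambda,\xi,\bar\xi]\quad\text{for all }j.\tag{11}$$

We claim that the field of meromorphic functions on $Z$ is
$$\mathbb C(Z)=\mathbb C(\lambda,\eta,\bar\eta,\xi,\bar\xi).\tag{12}$$
Let a meromorphic function have polar divisor $E$, of degree $j$. By (T1), $E+\bar E\sim j(D+\bar D)$. So the function is a quotient of two elements of $R_j$, and it suffices to treat a weight vector $f\in R_j$. Multiplying $f$ by a power of $\eta$ or $\bar\eta$ makes it invariant, and then (11) applies. This proves (12).

The functions $\lambda,\eta,\bar\eta$ are algebraically independent. Otherwise, divide a polynomial relation by the largest possible power of $\lambda-\lambda_0$ and restrict it to $S$. This gives a nontrivial relation between $u$ and $\bar u$. But by Lemma 1(c), the field $\mathbb C(S)=\mathbb C(t,u)$ is algebraic over $\mathbb C(u,\bar u)$, so there is no such relation.

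In particular, $Z$ is Moishezon. With $\eta_1=\eta$ and $\eta_2=\bar\eta$, algebraic independence and (9) prove part 1.

### Step 3. The equation

By (7) and (10), $\eta\bar\eta$ is a linear combination of $1,\lambda,\dots,\lambda^{n-1},\xi,\bar\xi$. Averaging this relation with its conjugate gives
$$\eta\bar\eta=g(\lambda)+c\,\xi+\bar c\,\bar\xi,$$
where $g$ is a real polynomial of degree at most $n-1$. Here $c\ne0$, because $u\bar u$ is not constant.

Rescale $\xi$ so that $c=1/2$. Then replace $(\eta,\xi,g)$ by $(a\eta,a^2\xi,a^2g)$, with a suitable $a>0$, so that $\varepsilon=\pm1$ in (8). Put $\psi=(\xi-\bar\xi)/2$. Since $(\xi+\bar\xi)/2=\eta_1\eta_2-g(\lambda)$, equations (8) and (12) give
$$\mathbb C(Z)=\mathbb C(\lambda,\eta_1,\eta_2)(\psi),\qquad
\psi^2=Q:=\big(\eta_1\eta_2-g(\lambda)\big)^2-\varepsilon\,p(\lambda).\tag{13}$$

The polynomial $Q$ is irreducible. Indeed, $p$ has simple roots and so is not a square. As a quadratic in $\eta_1$, the polynomial $Q$ therefore has coprime outer coefficients $\eta_2^2$ and $g^2-\varepsilon p\neq0$, and its discriminant $4\varepsilon\eta_2^2p$ is not a square.

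Thus $Z\dashrightarrow W$ has degree two. The space $R_{m+1}$ contains $1$ and all the generators in (12), so $\Phi_{m+1}$ is bimeromorphic onto its image. The inclusion $R_m\subset R_{m+1}$ gives the linear projection, which is the one used in [H1]. This proves part 2.

By (13), the double cover is branched exactly along the prime divisors of $W$ on which $Q$ has odd order. In the affine chart, the only such divisor is $\{Q=0\}$. The complement of the chart has two components:

* Along the divisor formed by the lines at infinity of the fibres, $Q$ has a pole of order $4$.
* Along the fibre $\lambda=\infty$, the fibre coordinates are $\eta_i/\lambda^m$. There $Q$ has a pole of order $4m$, because $\deg g\le2m$ and $\deg p<4m$.

Both orders are even. So the branch divisor is the closure of $\{Q=0\}$.

If $n$ is odd, replacing $\lambda$ by $-\lambda$ changes the sign of $\varepsilon$, so we may take $\varepsilon=1$. To finish part 3, it remains only to determine the sign for even $n$.

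## 7. The sign for even $n$

Let $n=2r$ and $\varphi=\xi/\lambda^r$. Then
$$\operatorname{div}\varphi=\sum_{i=2}^{n+1}D_i-r(D_2+\bar D_2)+(r-1)(D-\bar D).$$
For $i\ge2$, the degree-one divisor $D_i$ contains $\bar q_1$ but not $q_1$. So it meets $L$ only at $\bar q_1$, and transversally.

Blow up $L$, and let $\mathcal E=L\times\mathbb P^1$ be the exceptional divisor. The curve $L$ has normal bundle $\mathcal O(1)$ in $D$ and in $\bar D$. Their strict transforms therefore cut $\mathcal E$ in curves $L\times\{d\}$ and $L\times\{\bar d\}$. It follows that $\varphi$ has order zero along $\mathcal E$, and that
$$\varphi|_{\mathcal E}=\gamma\,\zeta^r\rho^{\,r-1},\qquad \gamma\in\mathbb C^*.$$
Here $\zeta$ and $\rho$ are coordinates on the two factors, with divisors $\bar q_1-q_1$ and $d-\bar d$.

The products $\zeta\bar\zeta$ and $\rho\bar\rho$ are real constants. They are negative, because by (T2) $\sigma$ has no fixed point on either factor. Hence $\varphi\bar\varphi$ is a negative constant on $\mathcal E$.

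On the other hand, $\lambda$ has a pole along $\mathcal E$, so $\varphi\bar\varphi=\varepsilon p(\lambda)/\lambda^n$ restricts to $\varepsilon$. Thus $\varepsilon=-1$, and the theorem is proved. ∎

**Remark.** By (9), $\eta_1$ and $\eta_2$ span the weight spaces of $R_m$ of nonzero weight. So our coordinates agree with those of [H1] up to rescaling $\lambda$ by a real number $b$, rescaling $(\eta_1,\eta_2)$ by $(a,\bar a)$, and interchanging $\eta_1$ and $\eta_2$. These changes multiply $\varepsilon$ by $|a|^4b^{-n}$, which is positive for even $n$. The sign in (1) therefore cannot be removed by such a change.

## Appendix. Proof of (T3)

This is the standard argument; see [PP, Po].

Let a real member $T\in|F|$ be singular at $q$, and hence at $\bar q$. Let $L$ be the twistor line through these points. The leading term along $L$ of an equation of $T$ is a nonzero section of
$$\operatorname{Sym}^kN_L^*\otimes F\cong\mathcal O(2-k)^{\oplus(k+1)}$$
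for some $k$. So $k\le2$, and the two singular points exclude $k=0$ and $k=1$.

The leading term is thus a constant real quadratic form on the second factor of $\mathbb P(N_L)$. By (T2), its zeros are two distinct conjugate points. So near $L$, the divisor $T$ consists of two smooth conjugate branches meeting transversally, and $L^2=1$ on each branch. The same holds at every singular point of $T$, so the normalization of $T$ is smooth.

By the Hodge index theorem, a connected smooth compact surface cannot contain two disjoint curves of positive self-intersection. The two branches therefore lie on different components $D$ and $\bar D$ of $T$, and these contain no other singular line of $T$. Hence $D$ and $\bar D$ are smooth and meet only in $L$.

They are rational, since each contains a smooth rational curve of positive self-intersection. Each has degree $\deg N_L-1=1$. Finally, $T-D-\bar D$ is effective, real and of degree zero, so it vanishes by (T1). ∎

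## References

[AHS] M. F. Atiyah, N. J. Hitchin, I. M. Singer, *Self-duality in four-dimensional Riemannian geometry*, Proc. Roy. Soc. London A 362 (1978).

[Hi] N. J. Hitchin, *Linear field equations on self-dual spaces*, Proc. Roy. Soc. London A 370 (1980).

[H1] N. Honda, *Double solid twistor spaces: the case of arbitrary signature*, Invent. Math. 174 (2008); arXiv:0705.0060. Numbering follows the arXiv version.

[H2] N. Honda, *A new series of compact minitwistor spaces and Moishezon twistor spaces over them*, J. Reine Angew. Math. 642 (2010); arXiv:0805.0042.

[H3] N. Honda, *Double solid twistor spaces II: general case*, J. Reine Angew. Math. 698 (2015); arXiv:1109.5425.

[H4] N. Honda, *Twistors, quartics, and del Pezzo fibrations*, Mem. Amer. Math. Soc. (2023); arXiv:1810.13030.

[K] B. Kreußler, *On the algebraic dimension of twistor spaces over the connected sum of four complex projective planes*, Geom. Dedicata 71 (1998); arXiv:alg-geom/9607007.

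[KK] B. Kreußler, H. Kurke, *Twistor spaces over the connected sum of 3 projective planes*, Compositio Math. 82 (1992).

[LP] C. LeBrun, Y. S. Poon, *Twistors, Kähler manifolds, and bimeromorphic geometry II*, J. Amer. Math. Soc. 5 (1992).

[MW] V. Mathai, S. Wu, *Equivariant holomorphic Morse inequalities I: a heat kernel proof*, J. Differential Geom. 45 (1997).

[PP] H. Pedersen, Y. S. Poon, *Self-duality and differentiable structures on the connected sum of complex projective planes*, Proc. Amer. Math. Soc. 121 (1994).

[Po] Y. S. Poon, *On the algebraic structure of twistor spaces*, J. Differential Geom. 36 (1992).

[W] E. Witten, *Holomorphic Morse inequalities*, in: Algebraic and Differential Topology – Global Differential Geometry, Teubner, 1984.
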